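\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{vollemma}{Volume Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy of empirical measures of $C^\infty$ maps]{An elementary proof of Burguet's entropy inequality for $C^\infty$ maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burguet proved that, under a $C^\infty$ map of a compact manifold, Lebesgue almost every point has an empirical measure whose entropy is at least the sum of the positive Lyapunov exponents at that point. We give a short proof from calculus and basic measure theory. It needs no distortion estimate, no semi-algebraic geometry and no semicontinuity of the entropy. The Yomdin--Gromov Algebraic Lemma is replaced by a bounded number of steps of Newton's method in one variable.
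\end{abstract}

\maketitle

\section*{Introduction}

Ruelle's inequality \cite{Rue} bounds the entropy of an invariant measure from above by its positive Lyapunov exponents. Burguet \cite{Bur} found that for $C^\infty$ maps an opposite inequality holds along Lebesgue typical orbits. For almost every $x$, some limit $\mu$ of the empirical measures of $x$ satisfies
\[h(\mu)\geq \Sigma\chi^+(x),\]
where $\Sigma\chi^+(x)$ is the upper growth rate of the derivative at $x$, acting on the exterior algebra.

The proof in \cite{Bur} selects a disc on which this growth is visible. It then covers dynamical balls in the disc by charts on which the iterates have bounded distortion. This Reparametrization Lemma refines the work of Yomdin \cite{Yom} and Gromov \cite{Gr}. It rests on their Algebraic Lemma on parametrizations of semi-algebraic sets, whose complete proofs are found in \cite{PW,BurAlg,BN}. The proof ends with Newhouse's theorem \cite{New} that the entropy is upper semicontinuous. Ben Ovadia and Burguet \cite{BB} have since obtained finer geometric conclusions for diffeomorphisms, by a further refinement of Yomdin's theory.

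We use none of these results, thanks to three observations.
\begin{itemize}
\item It is enough to bound the \emph{integral} of the expansion over a dynamical ball. This follows from a change of variables in charts of full dimension. No disc has to be chosen and no distortion has to be controlled.
\item To build the charts, one only has to cover a sublevel set of a polynomial with coefficients of order $K$ by $K^\eta$ polynomial images of a cube, with $\eta$ arbitrarily small. Newton's method does this.
\item The Borel--Cantelli argument can be run before the limit measure is chosen. One measure then serves for all scales, and no semicontinuity is needed.
\end{itemize}

Several ingredients have earlier sources. The integral bound is not new as a statement: it can be deduced from Yomdin's estimates, and it is a local form of one half of Kozlovski's formula \cite{Kos}. The scheme of Subsections \ref{smooth} and \ref{dyn} (rescale, approximate by Taylor polynomials, iterate) is that of Yomdin and Gromov. Fibered charts, built by induction on the dimension, are usual in proofs of the Algebraic Lemma. Letting their number grow with the precision is also an idea of Yomdin, see \cite{YomS}. Kozlovski's integral is compared with almost sure exponents, for the topological entropy, in \cite{Bur,Zang}. Section \ref{proof} is related to the volume arguments of \cite{CCE,CYZ} for dominated splittings, and it borrows Misiurewicz's averaging over the positions of blocks \cite{Mis}. The step that we have not found in the literature is the construction of the charts in Lemmas \ref{slab} and \ref{poly}.

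Section 1 fixes the notation and Section 2 contains the statements. We prove the integral bound in Section 3 and deduce the theorem in Section 4.

\section{Background}

Throughout, $M$ is a compact smooth Riemannian manifold of dimension $d$, $\Leb$ is its volume, and $f:M\to M$ is a $C^\infty$ map. We do not assume that $f$ is invertible, and it may have critical points.

\subsection{Empirical measures and entropy}
For $x\in M$ put $\mu_n^x=\frac1n\sum_{0\leq i<n}\delta_{f^ix}$. Let $pw(x)$ be the set of weak-$*$ accumulation points of $(\mu^x_n)_n$. It is nonempty and consists of invariant probability measures. An invariant measure $\mu$ is \textbf{physical} if its basin $\{x:\ \mu_n^x\to\mu\}$ has positive volume.

About the entropy we only need its definition. For an invariant probability measure $\mu$ and a finite Borel partition $\mathcal P$,
\begin{equation}\label{entropy}
h(\mu)\geq\lim_m\frac1m H_\mu(\mathcal P^m),
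\end{equation}
where $\mathcal P^m=\bigvee_{i<m}f^{-i}\mathcal P$ and $H_\mu(\mathcal P^m)=-\sum_{A\in\mathcal P^m}\mu(A)\log\mu(A)$.

\subsection{Lyapunov exponents}
Set
\[J_n(x)=\max_{0\leq k\leq d}\|\Lambda^kd_xf^n\|,\]
the term $k=0$ being $1$. In \cite{Bur}, $\Sigma\chi^+(x)$ is defined as $\max(0,\chi^1(x),\dots,\chi^d(x))$, where $\chi^k(x)$ is the maximum of $\limsup_n\frac1n\log\|\Lambda^kd_xf^n(v)\|$ over nonzero $v\in\Lambda^kT_xM$. Letting $v$ run through a basis, we see that
\begin{equation}\label{chi}
\Sigma\chi^+(x)=\limsup_n\frac1n\log J_n(x).
\end{equation}
The strong exponent of \cite{Bur} is $\Sigma\lambda(x)=\inf_{T\geq1}\limsup_n\frac1T\int\log J_T\,d\mu_n^x$.

\subsection{Euclidean setting}
A change of Riemannian metric multiplies $J_n$ and the density of $\Leb$ by factors bounded away from $0$ and $\infty$, uniformly in $n$. We may therefore assume that $M$ is a submanifold of some $\R^D$ with the induced metric. We extend $f$ to a compactly supported $C^\infty$ map of $\R^D$, still called $f$. The dynamical balls are
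\[B(x,n,\alpha)=\{y\in M:\ |f^iy-f^ix|<\alpha\text{ for }0\leq i<n\}.\]

\section{Statements}

\begin{mainthm}[Burguet]
Let $f$ be a $C^\infty$ map of a compact manifold. Lebesgue almost every $x$ admits a measure $\mu_x\in pw(x)$ such that
\[h(\mu_x)\geq\Sigma\chi^+(x).\]
\end{mainthm}

We shall see in Proposition \ref{main} that $\mu_x$ can be any limit of $\mu_n^x$ along times which realize the upper limit in \eqref{chi}. In the basin of a measure, $pw(x)$ is a single point, which gives the following consequence, also from \cite{Bur}.

\begin{coro}
If $\mu$ is a physical measure of $f$, then $h(\mu)\geq\Sigma\chi^+(x)$ for Lebesgue almost every $x$ in its basin.
\end{coro}

\begin{rem}
The statement in \cite{Bur} also records, in parentheses, that $\Sigma\lambda(x)\geq h(\mu_x)$. This holds for every $x$ and every $\mu\in pw(x)$. Indeed, Ruelle's inequality \cite{Rue} says that $h(\mu)\leq\inf_T\frac1T\int\log J_T\,d\mu$ for every invariant probability measure of a $C^1$ map. As $\log J_T$ is continuous, $\int\log J_T\,d\mu\leq\limsup_n\int\log J_T\,d\mu^x_n$. This remark is not used below.
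\end{rem}

\section{Technical lemmas}

Smoothness enters the proof only through the following estimate.

\begin{vollemma}
For every $\gamma>0$ there are $\alpha>0$ and $C>0$ such that
\[\int_{B(x,n,\alpha)}J_n\,d\Leb\leq Ce^{\gamma n}\qquad\text{for all }x\in M,\ n\geq1.\]
\end{vollemma}

We prove it after three covering lemmas, which involve no dynamics. Write $Q^k=[-1,1]^k$, and let $K\geq2$ be a parameter. A real polynomial has \textbf{size at most $N$} if its degree is at most $N$ and the absolute values of its coefficients add up to at most $K^N$. Its modulus on the cube is then at most $K^N$. Sums, products, compositions and partial derivatives of polynomials of size at most $N$ have size at most some $N'$ which depends on $N$ but not on $K$.

In Lemmas \ref{slab}--\ref{cr} and their proofs, the expressions \emph{bounded}, $O(\cdot)$ and \emph{$K$ large} refer to constants that depend only on the data fixed in the first sentence of the lemma.

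\subsection{Newton's method}
We first cover a sublevel set by slabs $|t-\xi(z)|\leq\ell$ around polynomial graphs. The idea is to guess the slope in the variable $t$ with relative error a small negative power of $K$. Each Newton step with this fixed slope is a polynomial operation and gains a power of $K$, so boundedly many steps suffice.

\begin{lemma}\label{slab}
Fix integers $k,N\geq1$, $m\geq0$ and a real $\eta>0$. Let $K$ be large, and let $p(z,t)$ be a polynomial on $\R^{k-1}\times\R$ of size at most $N$ and of degree at most $m$ in $t$. Then there is a family of at most $K^\eta$ pairs $(\xi,\ell)$, with $\xi(z)$ a polynomial of bounded size and $0<\ell\leq1$, having the following property. For every $(z,t)\in Q^k$ with $|p(z,t)|\leq1$, one of the pairs satisfies
\begin{equation}\label{pair}
|t-\xi(z)|\leq\ell\qquad\text{and}\qquad|p(z,t')|\leq6\ \text{ whenever }|t'-t|\leq2\ell.
\end{equation}
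\end{lemma}

\begin{proof}
We use induction on $m$, for all $N$ and $\eta$ at once. For $m=0$ take the single pair $(0,1)$. Let $m\geq1$ and put $\epsilon=K^{-\eta/3}$. For $K$ large we have $6\epsilon\leq1/4$.

\emph{The slopes.} On $Q^k$ we have $|\partial_tp|\leq NK^N\leq K^{2N}$. Let $\mathcal B$ consist of the integer multiples of $\epsilon$ in $[-1,1]$ and of the numbers $\pm(1+\epsilon)^j$, $j\geq0$, of modulus at most $K^{2N}$. Then $\#\mathcal B=O(\epsilon^{-1}\log K)$, which is at most $K^{\eta/2}$ for $K$ large. For $b\in\mathcal B$ put
\[\bar b=\max(1,|b|),\qquad p_b=\frac{\partial_tp-b}{\epsilon\bar b}.\]
At each point of $Q^k$ we have $|p_b|\leq1$ for some $b\in\mathcal B$. Each $p_b$ has bounded size and degree at most $m-1$ in $t$. The induction hypothesis, applied to $p_b$ with $\eta/2$, gives at most $K^{\eta/2}$ pairs $(\xi_0,\ell_0)$.

\emph{The pairs.} Fix an integer $I>6N/\eta$, so that $(6\epsilon)^I\leq\frac12K^{-2N}$ for $K$ large. To each $b$ and each of its pairs $(\xi_0,\ell_0)$ we attach one pair $(\xi,\ell)$.
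\begin{itemize}
\item[(i)] If $|b|\ell_0\leq2$, take $(\xi,\ell)=(\xi_0,\ell_0)$.
\item[(ii)] If $|b|\ell_0>2$, take $(\xi,\ell)=(\xi_I,2/|b|)$, where
\[\xi_{i+1}(z)=\xi_i(z)-\frac{p(z,\xi_i(z))}{b}.\]
\end{itemize}
This gives at most $K^\eta$ pairs. In case (ii), $|b|>2$ and $I$ is bounded, so $\xi$ has bounded size. In both cases $\ell\leq\ell_0$ and $\ell\bar b\leq2$.

\emph{Verification.} Let $(z,t)\in Q^k$ with $|p(z,t)|\leq1$. Choose $b$ with $|p_b(z,t)|\leq1$, and then a pair $(\xi_0,\ell_0)$ satisfying \eqref{pair} for $p_b$. Thus $|t-\xi_0(z)|\leq\ell_0$ and
\begin{equation}\label{slope}
|\partial_tp(z,t')-b|\leq6\epsilon\bar b\quad\text{ whenever }|t'-t|\leq2\ell_0.
\end{equation}
For $|t'-t|\leq2\ell$ it follows that $|p(z,t')|\leq1+2\ell\cdot\frac54\bar b\leq6$.

It remains to check that $|t-\xi(z)|\leq\ell$ in case (ii), where $\bar b=|b|$. Put $\delta_i=|\xi_i(z)-t|$. By the mean value theorem, for some $t'$ between $t$ and $\xi_i(z)$,
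\[\xi_{i+1}(z)-t=\Big(1-\frac{\partial_tp(z,t')}b\Big)(\xi_i(z)-t)-\frac{p(z,t)}b.\]
So if $\delta_i\leq\ell_0$, then \eqref{slope} gives
\[\delta_{i+1}\leq6\epsilon\delta_i+\frac1{|b|}\leq\frac{\ell_0}4+\frac{\ell_0}2\leq\ell_0.\]
Since $\delta_0\leq\ell_0\leq1$, these inequalities hold for all $i$. Hence
\[\delta_I\leq(6\epsilon)^I+\frac1{(1-6\epsilon)|b|}\leq\frac1{2|b|}+\frac4{3|b|}\leq\ell.\qedhere\]
\end{proof}

\subsection{Polynomial charts}
The polynomial $p$ is small on a slab only above certain points $z$. This is again a polynomial condition, in one variable fewer.

\begin{lemma}\label{poly}
Fix integers $k\geq0$, $N\geq1$ and a real $\eta>0$. Let $K$ be large, and let $p$ be a polynomial on $\R^k$ of size at most $N$. Then $Q^k\cap\{|p|\leq1\}$ is covered by at most $K^\eta$ sets $\psi(Q^k)$, where each $\psi:\R^k\to\R^k$ is a polynomial map of bounded degree such that $\psi$ and $p\circ\psi$ are bounded on $Q^k$.
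\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Apply Lemma \ref{slab} to $p$ with $m=N$ and $\eta/2$. For each pair $(\xi,\ell)$ it provides, the polynomial
\[q(z)=\frac1{76}\Big(\xi(z)^2+\int_{-1}^1p\big(z,\xi(z)+\ell v\big)^2\,dv\Big)\]
on $\R^{k-1}$ has bounded size. The induction hypothesis, applied to $q$ with $\eta/2$, gives at most $K^{\eta/2}$ maps $\zeta$. For each of them define
\[\psi(u,v)=\big(\zeta(u),\ \xi(\zeta(u))+\ell v\big),\qquad(u,v)\in\R^{k-1}\times\R.\]
We obtain in all at most $K^\eta$ polynomial maps of bounded degree.

Both $\zeta$ and $q\circ\zeta$ are bounded on $Q^{k-1}$. Hence $\psi$ is bounded on $Q^k$, and for $u\in Q^{k-1}$ the polynomial $v\mapsto p(\psi(u,v))$ has bounded norm in $L^2[-1,1]$. Its degree is at most $N$, so its supremum on $[-1,1]$ is bounded too.

Finally let $(z,t)\in Q^k$ with $|p(z,t)|\leq1$, and take a pair satisfying \eqref{pair}. Then $|\xi(z)|\leq2$, and $|p(z,\xi(z)+\ell v)|\leq6$ for $|v|\leq1$. So $0\leq q(z)\leq(4+72)/76=1$, and $z=\zeta(u)$ for one of the maps $\zeta$ and some $u\in Q^{k-1}$. As $t=\xi(z)+\ell v$ with $|v|\leq1$, we get $(z,t)=\psi(u,v)$.
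\end{proof}

\subsection{Smooth charts}\label{smooth}
From now on $Q=Q^d$. For a smooth map $G$ defined on all of $\R^d$, write
\[[G]_r=\max_{1\leq s\leq r}\ \sup_{u\in\R^d}\|d^s_uG\|.\]
Derivatives can be made small by \emph{subdivision}, as follows. Cut $Q$ into $j^d$ cubes $c+\frac1jQ$. The map
\[\omega_c(u)=c+\frac1j\Big(\sin\frac{\pi u_1}2,\dots,\sin\frac{\pi u_d}2\Big)\]
sends both $Q$ and $\R^d$ onto $c+\frac1jQ$. If $\Psi$ is a smooth map on $Q$ whose derivatives of orders $1,\dots,r$ have norm at most $A$, the chain rule gives
\begin{equation}\label{subdiv}
[\Psi\circ\omega_c]_r\leq C(d,r)\,A/j.
\end{equation}

\begin{lemma}\label{cr}
Fix integers $d,D,r\geq1$. Let $K$ be large, and let $G:\R^d\to\R^D$ be smooth with $[G]_r\leq K$. Then $E=Q\cap\{|G|\leq1\}$ is covered by at most $K^{(d+2)/r}$ sets $\theta(Q)$, where each $\theta:\R^d\to\R^d$ is smooth, with $[\theta]_r\leq1$ and $[G\circ\theta]_r\leq1$.
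\end{lemma}

\begin{proof}
Put $\rho=K^{-1/r}$. Cut $Q$ into $O(K^{d/r})$ cubes of side at most $\rho$, and pick a point $a\in E$ in each cube that meets $E$. The cubes $a+\rho Q$ cover $E$.

Fix such a point $a$ and write $G(a+\rho u)=P(u)+R(u)$, where $P$ is the Taylor polynomial of degree $r-1$ at $u=0$. We have $\|d^rR\|\leq K\rho^r=1$ on $\R^d$, and the derivatives of $R$ of lower order vanish at $0$. Therefore
\begin{equation}\label{rest}
\|d^s_uR\|\leq|u|^{r-s}\qquad\text{for }u\in\R^d,\ 0\leq s\leq r.
\end{equation}
In particular $|P(u)|\leq A:=1+d^{r/2}$ whenever $u\in Q$ and $a+\rho u\in E$.

The coefficients of $P$ are $O(K)$, so the polynomial $p=|P|^2/A^2$ has bounded size. Apply Lemma \ref{poly} to $p$ with $\eta=1/r$. For each resulting $\psi$, the maps $\psi$ and $P\circ\psi$ are polynomials of bounded degree which are bounded on $Q$. Their derivatives up to order $r$ are therefore bounded on $Q$. By \eqref{rest} and the chain rule, so are those of $R\circ\psi$.

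We have thus covered $E$ by the images of $Q$ under $O(K^{(d+1)/r})$ maps $\Psi=a+\rho\psi$, such that $\Psi$ and $G\circ\Psi=P\circ\psi+R\circ\psi$ have bounded derivatives of orders $1,\dots,r$ on $Q$. By \eqref{subdiv}, the maps $\theta=\Psi\circ\omega_c$ satisfy the required bounds for some bounded $j$. Their number is $O(K^{(d+1)/r})$, which is at most $K^{(d+2)/r}$ for $K$ large.
\end{proof}

\subsection{Proof of the Volume Lemma}\label{dyn}
Let $L=2\max(1,\sup_{\R^D}\|df\|)$. Choose $r$ with $L^{(d+2)/r}\leq e^\gamma$; this is where we need $f$ to be $C^\infty$. Then choose an integer $T\geq1$ such that $K=L^T$ is large enough for Lemma \ref{cr}. Put $g=f^T$, so that $\|dg\|\leq K/2$.

For a smooth map $\sigma:\R^d\to\R^D$, the derivative $d^s(g\circ\sigma)$ is the sum of $dg\circ d^s\sigma$ and of terms at least quadratic in the derivatives of $\sigma$. If $[\sigma]_r\leq\alpha\leq1$, we get $[g\circ\sigma]_r\leq K\alpha/2+C(g,r)\alpha^2$. We can therefore fix $\alpha\in(0,1]$ such that
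\begin{equation}\label{step}
[\sigma]_r\leq\alpha\quad\Longrightarrow\quad[g\circ\sigma]_r\leq K\alpha.
\end{equation}
By compactness and subdivision, $M$ is covered by a finite number $C_0$ of sets $\sigma(Q)$, with $\sigma:\R^d\to M$ smooth and $[\sigma]_r\leq\alpha$.

Fix $x$ and $n$. We claim that for each $j\geq0$ with $Tj<n$, the ball $B(x,n,\alpha)$ is covered by at most $C_0e^{\gamma Tj}$ sets $\sigma(Q)$, where $\sigma:\R^d\to M$ is smooth and
\begin{equation}\label{chart}
\|d\sigma\|\leq1,\qquad[g^j\circ\sigma]_r\leq\alpha.
\end{equation}
We have just seen this for $j=0$. Suppose that $\sigma$ satisfies \eqref{chart} and that $T(j+1)<n$. Put
\[G=\alpha^{-1}\big(g^{j+1}\circ\sigma-g^{j+1}(x)\big).\]
Then $[G]_r\leq K$ by \eqref{step}, and $|G(u)|\leq1$ whenever $\sigma(u)\in B(x,n,\alpha)$. Lemma \ref{cr} gives at most $K^{(d+2)/r}\leq e^{\gamma T}$ maps $\theta$. The maps $\sigma\circ\theta$ satisfy \eqref{chart} for $j+1$, and the sets $\sigma\circ\theta(Q)$ cover $\sigma(Q)\cap B(x,n,\alpha)$. This proves the claim.

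Now take $j$ with $Tj<n\leq T(j+1)$, so that $J_n\leq K^dJ_{Tj}$. Let $\sigma$ satisfy \eqref{chart}. Consider a point $u$ where $S=d_u\sigma:\R^d\to T_{\sigma(u)}M$ is invertible. Since $\|d_{\sigma(u)}g^j\circ S\|\leq1$, we have for every $k$
\[\|\Lambda^kd_{\sigma(u)}g^j\|\leq\|\Lambda^kS^{-1}\|\leq|\det S|^{-1}.\]
The second inequality holds because all singular values of $S^{-1}$ are at least $1$. Hence $J_{Tj}(\sigma(u))\,|\det d_u\sigma|\leq1$ for all $u$. The change of variables inequality, which does not require $\sigma$ to be injective, gives
\[\int_{\sigma(Q)}J_{Tj}\,d\Leb\leq\int_QJ_{Tj}(\sigma(u))\,|\det d_u\sigma|\,du\leq2^d.\]
Summing over the charts, we obtain the Volume Lemma with $C=(2K)^dC_0$. \qed

\section{Proof of the Main Theorem}\label{proof}

\begin{prop}\label{main}
Lebesgue almost every $x$ has the following property. Whenever $n_i\to\infty$ and $\mu^x_{n_i}\to\mu$,
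\[h(\mu)\geq\limsup_i\frac1{n_i}\log J_{n_i}(x).\]
\end{prop}

The Main Theorem follows at once. Given such a point $x$, choose times $n_i$ along which $\frac1n\log J_n(x)$ tends to $\Sigma\chi^+(x)$, and pass to a subsequence along which $\mu^x_{n_i}$ converges. Its limit is the required measure $\mu_x$.

\begin{proof}[Proof of Proposition \ref{main}]
It is enough to prove, for each $\gamma>0$, the same statement with $h(\mu)+2\gamma$ in place of $h(\mu)$. Let $\alpha$ and $C$ be given by the Volume Lemma.

\emph{Coding.} We use a grid with a variable shift, because the limit measure is not known in advance. Put $\beta=\alpha/(2\sqrt D)$. For $\tau\in[0,1]$ and $y\in M$ let
\[a_\tau(y)=\big(\lfloor y_1/\beta+\tau\rfloor,\dots,\lfloor y_D/\beta+\tau\rfloor\big),\qquad w_\tau^m(y)=\big(a_\tau(f^iy)\big)_{0\leq i<m}.\]
All the maps $a_\tau$ take their values in one finite set $\mathcal A\subset\Z^D$. The level sets of $a_\tau$ form a partition $\mathcal P_\tau$ of diameter less than $\alpha$, and those of $w^m_\tau$ form $\mathcal P_\tau^m$. The map $a_\tau$ is locally constant outside the closed set
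\[Z_\tau=\{y\in M:\ y_l/\beta+\tau\in\Z\text{ for some }l\}.\]
A probability measure on $\R/\Z$ has at most countably many atoms. Hence, for any probability measure $\mu$ on $M$, we have $\mu(Z_\tau)=0$ for all but countably many $\tau$.

\emph{An integral estimate.} Let $m\geq1$, let $q$ be a probability vector on $\mathcal A^m$ with positive rational entries, and put $\phi_\tau=\log q(w_\tau^m(\cdot))$. For $0\leq j<m$ consider
\[S_{n,j}=\sum_{\substack{0\leq i<n\\ i\equiv j\ (\mathrm{mod}\ m)}}\phi_\tau\circ f^i.\]
The function $e^{S_{n,j}}$ depends only on the word $w_\tau^{n+m}$. It is the product of the $q$-weights of disjoint blocks of length $m$, which cover all but at most $2m$ letters of this word. The sum of this product over all words in $\mathcal A^{n+m}$ is therefore at most $(\#\mathcal A)^{2m}$. The points having a given word lie in a single ball $B(y,n,\alpha)$, so the Volume Lemma gives
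\[\int_MJ_n\,e^{S_{n,j}}\,d\Leb\leq C(\#\mathcal A)^{2m}e^{\gamma n}.\]
Since $\sum_jS_{n,j}(x)=n\int\phi_\tau\,d\mu_n^x$, averaging over $j$ and using the convexity of the exponential yields
\[\int_MJ_n(x)\exp\Big(\frac nm\int\phi_\tau\,d\mu_n^x\Big)\,d\Leb(x)\leq C(\#\mathcal A)^{2m}e^{\gamma n}.\]

\emph{Borel--Cantelli.} Integrate this inequality over $\tau\in[0,1]$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $(x,\tau)$ the integrand is at most $e^{2\gamma n}$ for all large $n$. In other words,
\begin{equation}\label{bc}
\frac1n\log J_n(x)\leq2\gamma-\frac1m\int\phi_\tau\,d\mu_n^x\qquad\text{for all large }n.
\end{equation}
There are countably many pairs $(m,q)$. By Fubini's theorem, almost every $x$ is thus such that, for almost every $\tau$, \eqref{bc} holds for all $(m,q)$.

\emph{Passing to the limit.} Fix such a point $x$ and suppose that $\mu^x_{n_i}\to\mu$. Choose $\tau$ such that \eqref{bc} holds for all $(m,q)$ and $\mu(Z_\tau)=0$. The function $\phi_\tau$ is bounded, and it is continuous outside $\bigcup_{l<m}f^{-l}Z_\tau$. This set is $\mu$-null because $\mu$ is invariant. So $\int\phi_\tau\,d\mu^x_{n_i}\to\int\phi_\tau\,d\mu$, and \eqref{bc} gives
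\[\limsup_i\frac1{n_i}\log J_{n_i}(x)\leq2\gamma-\frac1m\sum_{w\in\mathcal A^m}\mu(w^m_\tau=w)\log q(w).\]
Let $q$ tend to the vector $\big(\mu(w_\tau^m=w)\big)_w$. The right-hand side tends to $2\gamma+\frac1mH_\mu(\mathcal P_\tau^m)$. Letting $m\to\infty$ and using \eqref{entropy}, we conclude that
\[\limsup_i\frac1{n_i}\log J_{n_i}(x)\leq2\gamma+h(\mu).\qedhere\]
\end{proof}

\end{document}
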